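\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{A short proof of the uniqueness of the bowl soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haslhofer's theorem that, in every dimension, the bowl is the only noncollapsed, uniformly 2-convex translating soliton of the mean curvature flow. The sharp bound for the inscribed radius forces the high level sets of the soliton to be round up to an additive error that tends to zero. A reflection then gives the symmetry.
\end{abstract}

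\maketitle

\section{Introduction}

Let $n\geq 2$. A complete embedded hypersurface $M^n\subset\RR^{n+1}$ with unit normal $\nu$ and mean curvature vector $H\nu$ moves under mean curvature flow with constant velocity $V\neq 0$ precisely when
\begin{equation}\label{eq_soliton}
H=\ip{V,\nu}.
\end{equation}
Such \emph{translating solitons} appear as models of type II singularities. The basic example is the \emph{bowl soliton} of Altschuler and Wu \cite{AW94}, which is the graph of an entire, radial, strictly convex function.

Wang \cite{Wan11} showed that the bowl is the only entire convex solution of \eqref{eq_soliton} when $n=2$, and that there are others when $n\geq 3$. He and White \cite{Whi03} raised the question of whether the solitons that model singularities of mean convex flows are rotationally symmetric. These solitons are \emph{$\alpha$-noncollapsed} for some $\alpha>0$, see \cite{And12,HK17}. This means that $M$ bounds a closed domain $K$, that $H>0$ with respect to the inward normal $\nu$, and that each $p\in M$ is touched by a ball of radius $\alpha/H(p)$ from inside $K$ and by another from outside. If the flow is 2-convex, they are also \emph{uniformly 2-convex}: the principal curvatures $\lambda_1\leq\ldots\leq\lambda_n$ satisfy $\lambda_1+\lambda_2\geq\beta H$ for some $\beta>0$. The question was therefore settled for 2-convex flows by the following theorem, of which we give a new proof.

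\begin{theo}[Haslhofer \cite{Has15}]\label{main_thm}
Let $M^n\subset\RR^{n+1}$ be a translating soliton that is $\alpha$-noncollapsed and uniformly 2-convex. Then $M$ is the bowl soliton, up to scaling and rigid motion.
\end{theo}

\begin{rema}
For $n=2$ the 2-convexity hypothesis is vacuous. Our argument is the same for all $n\geq 2$.
\end{rema}

We first describe the earlier proofs. Haslhofer, adapting Brendle's work on Ricci solitons \cite{Bre13}, studies the Jacobi fields generated by rotations. He combines a weighted maximum principle, a spectral decay estimate on the shrinking cylinder, and a blowdown argument in which the axis is chosen anew at each scale. Bourni and Langford \cite{BL16} extended this result to immersed solitons for $n\geq 3$. Another route is to iterate the neck improvement theorem of Brendle and Choi \cite{BC19,BC21}, which also rests on the linearized flow on the cylinder. Hershkovits \cite{Her20} used it in $\RR^3$, without assuming convexity, to derive an asymptotic expansion of the end. He then applied the moving plane argument of Mart\'in, Savas-Halilaj and Smoczyk \cite{MSS15}. Bamler and Lai \cite{BL25} obtain a much more general uniqueness theorem from asymptotic expansions of high order and a comparison principle.

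All these arguments have to improve on the soft fact that $M$ looks like a cylinder at infinity. That fact only says that a level set of radius $\rho$ is round up to an error $o(\rho)$. We observe that the sharp inscribed radius estimate improves the error to $o(1)$ in one step, and that this is enough for reflection. We have not found this observation in the literature. With it, the proof needs no rotation fields, no spectral analysis, no iteration over scales and no asymptotic expansion. Apart from textbook material, its only input is the general theory of noncollapsed flows of Haslhofer and Kleiner \cite{HK17}, on which \cite{Has15} also relies.

The tools we combine are known. The sharp inscribed radius estimate is due to Brendle \cite{Bre15}, with a shorter proof by Haslhofer and Kleiner \cite{HK15}, and its form for $k$-convex flows is due to Langford \cite{Lan15}. We prove the version we need by the two-point method of Andrews \cite{And12} and Andrews--Langford--McCoy \cite{ALM13}. Andrews and Langford \cite{AL16} used touching balls to show that convex hypersurfaces become round, and a footnote in \cite{Has15} notes that a tensor maximum principle improves the asymptotic symmetry of $M$. Our last step is a form of Alexandrov's reflection method. Its link with Lipschitz bounds for the support function comes from Chow and Gulliver \cite{CG96,CG01}.

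Here is an outline, with $V=\partial_z$ and $z=x_{n+1}$. In Section \ref{sec_asympt} we check that $M$ is a convex graph that looks cylindrical at infinity (Lemma \ref{lemma_asympt}). In Section \ref{sec_inscribed} we use the maximum principle to show that the inscribed radius is everywhere at least its value on the cylinder, namely $(n-1)/H$ (Proposition \ref{prop_inscribed}). In Section \ref{sec_round} we apply this bound twice to the level set $\{z=h\}$. Let $\rho$ be the maximum of $(n-1)/H$ on this level set. The bound shows that the level set encloses a ball of radius $\rho-o(1)$, and also that all its radii of curvature are at most $\rho+o(1)$. Its support function therefore has Lipschitz constant $o(1)$ (Proposition \ref{prop_round}). In Section \ref{sec_reflection} we reflect the compact part $\{z\leq h\}$, apply the comparison principle, and let $h\to\infty$.

\section{Asymptotic geometry}\label{sec_asympt}

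From now on $M=\partial K$ is as in Theorem \ref{main_thm}. We rotate and rescale so that $V=\partial_z$. Let $\bar V=V-H\nu$ be the tangential part of $V$, and set $L=\Delta+\nabla_{\bar V}$. Our sign convention for the second fundamental form is $\nabla_i\nu=-A_{ij}e_j$. Differentiating \eqref{eq_soliton} gives
\begin{equation}\label{eq_dh}
\nabla H=-A(\bar V,\cdot),\qquad \nabla^2H=-\nabla_{\bar V}A-HA^2.
\end{equation}
Let $X$ be the position vector. The identities $\Delta X=H\nu$, $\Delta\nu=-\nabla H-|A|^2\nu$ and $\Delta A=\nabla^2H+HA^2-|A|^2A$ then become
\begin{equation}\label{eq_L}
LX=V,\qquad L\nu=-|A|^2\nu,\qquad LH=-|A|^2H,\qquad LA=-|A|^2A.
\end{equation}
For $p\in M$ we define
\begin{equation}
\bar k(p)=\sup_{q\in M\setminus\{p\}}k(p,q),\qquad\text{where}\quad k(p,q)=\frac{2\ip{q-p,\nu(p)}}{|q-p|^2}.
\end{equation}
The ball of radius $r$ centered at $p+r\nu(p)$ lies in $K$ if and only if $\bar k(p)\leq 1/r$. Thus $1/\bar k$ is the inscribed radius, and $0<\lambda_n\leq\bar k\leq H/\alpha$.

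We will apply the following facts to the flow $K_t=K+tV$. They are special cases of the structure theorem, the global convergence theorem and the cylindrical estimate of Haslhofer and Kleiner.

\begin{theo}[{\cite[Thms. 1.14, 1.12, 1.19]{HK17}}]\label{thm_HK}
Let $\{K_t\}_{t\leq 0}$ be a smooth ancient $\alpha$-noncollapsed mean curvature flow in $\RR^{n+1}$, and let $p_j\in\partial K_0$.
\begin{enumerate}
\item[(a)] The domain $K_0$ is convex.
\item[(b)] A subsequence of the domains $H(p_j)(K_0-p_j)$ converges, smoothly on compact sets, to a smooth convex domain.
\item[(c)] If $\lambda_1+\lambda_2\geq\beta H$ along the flow for some $\beta>0$, and $\frac{\lambda_1}{H}(p_j)\to0$, then the limit is a solid round cylinder with boundary congruent to $S^{n-1}\times\RR$, of radius $n-1$.
\end{enumerate}
\end{theo}

\begin{lemm}\label{lemma_asympt}
As $|p|\to\infty$ on $M$, we have
\begin{equation}\label{eq_asympt}
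z\to+\infty,\qquad H\to0,\qquad |\nabla H|=o(H^2),\qquad \limsup\frac{\bar k}{H}\leq\frac1{n-1}.
\end{equation}
\end{lemm}

\begin{proof}
Fix $p_0\in M$ and let $p_j\in M$ diverge. It suffices to prove \eqref{eq_asympt} along a subsequence. We may thus assume that $K^j=H(p_j)(K-p_j)$ converges smoothly to a convex domain $K^\infty$, that $(p_j-p_0)/|p_j-p_0|\to\omega$, and that $H(p_j)\to c\in[0,1]$.

We claim that $H(p_j)|p_j-p_0|\to\infty$. Otherwise $c=0$, and a subsequence of the points $H(p_j)(p_0-p_j)\in\partial K^j$ is bounded. The mean curvature of $\partial K^j$ at these points is $H(p_0)/H(p_j)\to\infty$, which contradicts smooth convergence.

The closed convex set $K$ contains the segments $[p_0,p_j]$. Hence it contains the ray in direction $\omega$ from $p_0$, and so from each of its points. By the claim, $K^\infty$ contains the whole line $\RR\omega$, which passes through its boundary point $0$. Therefore $\frac{\lambda_1}{H}(p_j)\to0$, and $K^\infty$ is a solid cylinder of radius $n-1$ with axis parallel to $\omega$.

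In particular $|\nabla H|/H^2\to0$ at $p_j$. Moreover, for $r<n-1$ and $j$ large, $K^j$ contains the ball of radius $r$ tangent at $0$. Near $0$ this holds because the principal curvatures of $\partial K^j$ tend to values smaller than $1/r$. Away from $0$ it holds because the limiting ball lies in the interior of $K^\infty$. This proves the bound for $\bar k/H$.

Finally, \eqref{eq_soliton} gives $\ip{V,\nu}\equiv c$ on $\partial K^\infty$. The normals of a cylinder come in opposite pairs, so $c=0$ and $\omega=\pm V$. Since $K$ contains the ray from $p_0$ in direction $\omega$, we have $\ip{\omega,\nu(p_0)}\geq0$. Thus $\omega=V$, and $z(p_j)\to+\infty$.
\end{proof}

Since $K$ is convex and $\ip{V,\nu}>0$, the hypersurface $M$ is the graph of a smooth convex function $u$ on an open convex set $U\subset\RR^n$, and $K$ is the region above it. By Lemma \ref{lemma_asympt}, the sets
\[
\Omega_h=\{x\in U: u(x)\leq h\}\qquad\text{and}\qquad M\cap\{z\leq h\}
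\]
are compact. In terms of $u$, equation \eqref{eq_soliton} reads
\begin{equation}\label{eq_graph}
\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}=1.
\end{equation}

\section{Sharp estimate for the inscribed radius}\label{sec_inscribed}

\begin{prop}\label{prop_inscribed}
We have $\lambda_n\leq\bar k\leq H/(n-1)$ everywhere on $M$.
\end{prop}

\begin{proof}
Fix a large $h$ and $\eps>0$. Let $\mu$ be the supremum of $(\bar k+\eps)/H$ over $M\cap\{z\leq h\}$, and set $\Phi=\mu H-\eps$. Then $\Phi\geq\bar k$ in $\{z\leq h\}$, and
\begin{equation}\label{eq_Phi}
L\Phi=-|A|^2\Phi-\eps|A|^2.
\end{equation}
Choose $p_j\to p$ in $M\cap\{z\leq h\}$ and $q_j\in M$ with $k(p_j,q_j)\to\Phi(p)$. Since $\Phi(p)>0$ and $k(p_j,q_j)\leq 2/|q_j-p_j|$, we may assume that $q_j\to q\in M$. If $q=p$, then $\lambda_n(p)=\Phi(p)$ by Taylor's theorem. If $q\neq p$, then $k(p,q)=\Phi(p)$. In both cases the supremum $\mu$ is attained at $p$.

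We claim that $z(p)=h$. Granting this, we let $\eps\to0$ and obtain
\[
\sup_{\{z\leq h\}}\frac{\bar k}{H}\leq\sup_{\{z=h\}}\frac{\bar k}{H}.
\]
The proposition then follows from Lemma \ref{lemma_asympt} as $h\to\infty$. To prove the claim, suppose that $z(p)<h$. Let $e_1,\ldots,e_n$ be an orthonormal basis of principal directions at $p$.

\medskip
\noindent\underline{Case 1:} $\lambda_n(p)=\Phi(p)$. Extend $e_n$ by parallel transport along the geodesics from $p$. The function $f=\Phi-A(e_n,e_n)$ is nonnegative near $p$ and vanishes at $p$. But \eqref{eq_L} and \eqref{eq_Phi} give $Lf=-\eps|A|^2<0$ at $p$, a contradiction.

\medskip
\noindent\underline{Case 2:} $k(p,q)=\Phi(p)$ with $q\neq p$. On $M\times M$, let $\xi$ be the second point minus the first, and evaluate $\Phi$ and $\nu$ at the first point. The function
\[
Z=\tfrac12\Phi|\xi|^2-\ip{\xi,\nu}
\]
is nonnegative near $(p,q)$ and vanishes there. Put $b_i=\ip{\xi,e_i}/|\xi|^2$. Differentiating $Z$ in the first variable gives
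\begin{equation}\label{eq_first}
\nabla_i\Phi=2(\Phi-\lambda_i)b_i.
\end{equation}
The inscribed ball at $p$ also touches $M$ at $q$, so the reflection exchanging $p$ and $q$ maps $T_pM$ to $T_qM$. Hence the vectors $e_i'=e_i-2b_i\xi$ form an orthonormal basis of $T_qM$. Let $D_i$ denote differentiation along the geodesic of $M\times M$ with initial velocity $(e_i,e_i')$, and consider at $(p,q)$ the operator
\[
\mathcal L=\sum_iD_i^2+\nabla_{(\bar V(p),\bar V(q))}.
\]
It acts as $L$ on functions of either variable alone. By \eqref{eq_L},
\[
\mathcal L\xi=V-V=0,\qquad D_i\xi=-2b_i\xi,\qquad \mathcal L\nu=-|A|^2\nu,\qquad D_i\nu=-\lambda_ie_i.
\]
The product rule therefore gives
\begin{align*}
\mathcal L\big(\tfrac12\Phi|\xi|^2\big)&=\tfrac12|\xi|^2L\Phi+4|\xi|^2\sum_i\big(\Phi b_i^2-b_i\nabla_i\Phi\big),\\
\mathcal L\ip{\xi,\nu}&=-|A|^2\ip{\xi,\nu}+4|\xi|^2\sum_i\lambda_ib_i^2.
\end{align*}
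Subtracting, and using $Z=0$, \eqref{eq_Phi}, \eqref{eq_first} and $\Phi\geq\lambda_i$, we find
\[
\mathcal LZ=-\tfrac12\eps|A|^2|\xi|^2-4|\xi|^2\sum_i(\Phi-\lambda_i)b_i^2<0.
\]
This is impossible at a local minimum.
\end{proof}

\section{Roundness of the level sets}\label{sec_round}

We now come to the main step. The error terms in this section refer to $h\to\infty$ and are uniform on $M\cap\{z=h\}$.

\begin{prop}\label{prop_round}
For large $h$ there are points $a_h\in\RR^n$ and positive numbers $r_h\to\infty$ and $\eps_h\to0$ such that $B_{r_h}(a_h)\subset\Omega_h$, and such that the support function $s(\theta)=\max_{x\in\Omega_h}\ip{x-a_h,\theta}$ satisfies
\begin{equation}\label{eq_lip}
|s(\theta)-s(\theta')|\leq\eps_h|\theta-\theta'|\qquad\text{for all }\theta,\theta'\in S^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho$ be the maximum of $(n-1)/H$ on $M\cap\{z=h\}$, and let $p$ be a point where it is attained. By Lemma \ref{lemma_asympt}, $\rho\to\infty$. By Proposition \ref{prop_inscribed}, $K$ contains the ball of radius $\rho$ centered at $p+\rho\nu(p)$. This center has height $h+\rho H(p)=h+n-1$. Intersecting the ball with $\{z=h\}$, we find that $\Omega_h$ contains a ball $B_{r_h}(a_h)$ with $r_h^2=\rho^2-(n-1)^2$. Thus
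\begin{equation}\label{eq_lower}
s\geq r_h=\rho-o(1).
\end{equation}

Next, let $\tau$ be a unit vector tangent to the level set, at any of its points. Since $|\bar V|^2=1-H^2\to1$, the unit vector $e=\bar V/|\bar V|$ is defined, and it is orthogonal to the level set. By \eqref{eq_dh} and \eqref{eq_asympt},
\[
A(e,e)=-\frac{\nabla_eH}{|\bar V|}=o(H^2).
\]
Complete $\tau$ and $e$ to an orthonormal basis of the tangent space of $M$. By Proposition \ref{prop_inscribed}, each of the other $n-2$ basis vectors contributes at most $H/(n-1)$ to the trace of $A$. Hence
\[
A(\tau,\tau)\geq H-\frac{n-2}{n-1}H-A(e,e)=\frac{H}{n-1}-o(H^2).
\]
The horizontal part of $\nu$ has length $\sqrt{1-H^2}$. The normal curvature of $\partial\Omega_h\subset\RR^n$ in direction $\tau$ is therefore $A(\tau,\tau)/\sqrt{1-H^2}\geq A(\tau,\tau)$. So $\partial\Omega_h$ has positive principal curvatures, and their reciprocals are at most
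\[
\Big(\frac{H}{n-1}-o(H^2)\Big)^{-1}=\frac{n-1}{H}+o(1)\leq\rho+o(1).
\]
It follows that $s$ is smooth, and these reciprocals are the eigenvalues of $\nabla^2s+sg$ on the round sphere $(S^{n-1},g)$. Along every great circle parametrized by arclength we thus have
\begin{equation}\label{eq_upper}
s''+s\leq\rho+o(1).
\end{equation}

Subtracting \eqref{eq_lower} from \eqref{eq_upper} gives $s''\leq\delta_h$ along every great circle, where $0<\delta_h\to0$. By periodicity, $s'$ has a zero within distance $2\pi$ on either side of any point. Integrating from these zeros gives $|s'|\leq2\pi\delta_h$, which implies \eqref{eq_lip} with $\eps_h=\pi^2\delta_h$.
\end{proof}

\section{Reflection argument}\label{sec_reflection}

For a unit vector $e\in\RR^n$ and $t\in\RR$, let $x^t=x-2(\ip{x,e}-t)e$ be the reflection of $x$ in the hyperplane $\{\ip{\cdot,e}=t\}$.

\begin{lemm}\label{lemma_reflection}
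Let $h$ be large and $t\geq\ip{a_h,e}+\eps_h$. Then every $x$ in the cap $\Sigma=\Omega_h\cap\{\ip{\cdot,e}\geq t\}$ satisfies $x^t\in\Omega_h$ and $u(x^t)\leq u(x)$.
\end{lemm}

\begin{proof}
Translate so that $a_h=0$, and thus $t\geq\eps_h$. To see that $x^t\in\Omega_h$, we check that $\ip{x^t,\theta}\leq s(\theta)$ for all $\theta\in S^{n-1}$. If $\ip{\theta,e}\geq0$, then $\ip{x^t,\theta}\leq\ip{x,\theta}\leq s(\theta)$. If $\ip{\theta,e}<0$, put $\theta'=\theta-2\ip{\theta,e}e$. Then \eqref{eq_lip} gives
\[
\ip{x^t,\theta}=\ip{x,\theta'}-t|\theta'-\theta|\leq s(\theta')-\eps_h|\theta'-\theta|\leq s(\theta).
\]

Consequently, $\tilde u(x)=u(x^t)$ is a smooth solution of \eqref{eq_graph} near $\Sigma$, and $\tilde u\leq h$ on $\Sigma$. At each point of $\partial\Sigma$ we have $x^t=x$ or $u(x)=h$, so $\tilde u\leq u$ on $\partial\Sigma$. The difference $\tilde u-u$ solves a linear elliptic equation without zeroth order term. By the maximum principle, $\tilde u\leq u$ on $\Sigma$.
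\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We first show that the centers $a_h$ stay bounded. Let $S$ be the compact set on which $u$ is minimal. Given $e$, choose $x\in S$ with $\ip{x,e}$ as small as possible, and put $t=\ip{a_h,e}+\eps_h$. If $\ip{x,e}>t$, then Lemma \ref{lemma_reflection} gives $x^t\in S$ with $\ip{x^t,e}<\ip{x,e}$, contrary to the choice of $x$. Hence $\ip{a_h,e}\geq-\max_{y\in S}|y|-\eps_h$ for every unit vector $e$, and so $a_h$ is bounded.

After a horizontal translation, we may assume that $a_{h_j}\to0$ for some sequence $h_j\to\infty$. Since $B_{r_h}(a_h)\subset U$ and $r_h\to\infty$, we have $U=\RR^n$. Fix $e$, $x$ and $t$ with $\ip{x,e}>t>0$. For large $j$, Lemma \ref{lemma_reflection} applies with $h=h_j$ and gives $u(x^t)\leq u(x)$. Letting $t\to0$, we obtain
\[
u(x-2\ip{x,e}e)\leq u(x)\qquad\text{whenever }\ip{x,e}>0.
\]
The same statement for $-e$, applied at the reflected point, gives the opposite inequality. Thus $u$ is invariant under every reflection fixing the origin, that is, $u$ is radial.

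Finally, let $u_0$ be the radial solution of \eqref{eq_graph} whose graph is the bowl. The difference $u-u_0$ is constant on the boundary of each ball centered at the origin. By the maximum principle it is constant on each such ball, and so $M$ is a translate of the bowl.
\end{proof}

\end{document}
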